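\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
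\newcommand{\mon}[1]{[#1\rangle}

\begin{document}

\title[Algebraic magnetism for arbitrary monoids]{Algebraic magnetism for arbitrary monoids: \'etale atlases and finiteness of pure magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any commutative monoid. We prove that a quasi-compact and quasi-separated algebraic space with an action of $\A(M)=\Spec\ZZ[M]$ has an equivariant \'etale cover by an affine scheme which covers all attractors at once. It follows that all attractors are algebraic spaces, and that a quasi-separated space of finite type over a quasi-compact scheme has finitely many attractors and finitely many pure magnets. This finiteness, conjectured by Mayeux, was known for finitely generated abelian groups $M$ and separated spaces of finite presentation over a separated quasi-compact base. We also characterize the actions which have strongly fixed-point-reflecting affine charts, and we prove the Bia\l ynicki-Birula decomposition for faces for every cancellative monoid, without local linearizability.
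\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a scheme $S$ and a commutative monoid $M$, and let the diagonalizable monoid scheme $\A(M)_S$ act on an algebraic space $X$ over $S$. In Mayeux's algebraic magnetism \cite{AlgMag,Survey}, the submonoids $N\subseteq M$ are called \emph{magnets}, and the \emph{attractor} $X^N$ is the functor of equivariant morphisms from $\A(N)$ to $X$. A magnet is \emph{pure} if it is the least one among the magnets with the same attractor. Restriction to a face $F$ of $N$ defines a limit morphism $p_{N,F}\colon X^N\to X^F$.

For $X$ affine over $S$, an action is a grading and the attractors are explicit. Beyond this case, the three structure theorems of \cite{Survey}, on atlases and representability, on the Bia\l ynicki-Birula decomposition and on finiteness, assume that $M$ is a finitely generated abelian group. They also assume separatedness or Zariski local linearizability. We remove these assumptions by means of a \emph{magnetic atlas}: a family of equivariant \'etale morphisms $U_i\to X$, with $U_i$ affine, such that the $U_i^N$ cover $X^N$ for every $N$, also after any change of the monoid (Definition~\ref{def:magnetic}).

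Our results are as follows. In all of them $X\to S$ is quasi-separated, and $S$ and $M$ are arbitrary unless a condition is stated.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item (Theorem~\ref{thm:atlas}, Corollary~\ref{cor:atlas}.) If $X\to S$ is quasi-compact, or $M$ is finitely generated, or $M$ is cancellative, then $X$ has a magnetic atlas.
\item (Theorems~\ref{thm:rep} and~\ref{thm:change}.) In the cases of (A), and also when $X\to S$ is locally of finite type, every $X^N$ is an algebraic space, quasi-separated over $S$ and unramified over $X$. In the cases of (A), $(X^N)^{N'}=X^{N\cap N'}$ for all magnets $N,N'$. Representability is proved in \cite[Cor.~6.12]{Survey} for $M$ a finitely generated group, $S$ separated, and $X$ separated and locally of finite presentation.
\item (Theorem~\ref{thm:fpr}, Corollary~\ref{cor:fpr}.) Let $M$ be a group. Then $X$ is covered by strongly fixed-point-reflecting affine \'etale charts if and only if $X^Z$ is closed in $X$ for every subgroup $Z\subseteq M$. All separated spaces over $S$ have strongly fixed-point-reflecting atlases if and only if $S$ has affine diagonal. This contains \cite[Thm.~6.7]{Survey}.
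\item (Theorem~\ref{thm:BB}.) Let $M$ be cancellative and $X\to S$ smooth. Then $p_{N,F}$ is affine and smooth, and over every affine scheme mapping to $X^F$ it is isomorphic to a vector bundle. In \cite[Thm.~9.5]{Survey}, $M$ is a finitely generated group and the action is Zariski locally linearizable.
\item (Theorem~\ref{thm:finite}.) Let $S$ be quasi-compact and $X\to S$ of finite type. There is a finite set $E\subseteq M$ such that $X^{\mon{N\cap E}}=X^N$ for every magnet $N$. The pure magnets are finite in number, are stable under sums, and correspond bijectively to the attractors. The finiteness conjecture \cite[Conj.~15.7]{AlgMag} is proved in \cite[Cor.~13.7]{Survey} when, in addition, $M$ is a finitely generated group, $S$ is separated, and $X$ is separated and of finite presentation.
\end{enumerate}

Section~\ref{sec:examples} shows that (A) fails if all three alternative conditions are dropped, that (D) fails for general monoids, and that (E) fails without quasi-separatedness. One case of representability is not decided here: that in which $X\to S$ is neither quasi-compact nor locally of finite type, and $M$ is neither finitely generated nor cancellative.

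\subsection*{Earlier work}
Attractors of $\mathbb G_m$-actions on algebraic spaces were studied by Drinfeld \cite{Drinfeld}. The method of equivariant \'etale charts goes back to Alper, Hall and Rydh \cite{Luna,AHR} and to Richarz \cite{Richarz}, and enters algebraic magnetism through Romagny's appendix to \cite{AlgMag}. Jelisiejew and Sienkiewicz \cite{JS} treat linearly reductive monoids with dense unit group over a field. For finitely generated groups and magnets, representability is also closely related to the theorems on mapping stacks of \cite{HLP,AHR}. The general results of the recent paper \cite{Poset} keep the hypotheses of \cite{Survey}. Work of Brochard and Mayeux on stacks, including a finiteness theorem, is announced in \cite{Survey} as in preparation; it was not available to us.

When $M$ is a finitely generated group, we deduce (A) quite directly from a theorem of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHLR}. The main new point is the passage from groups to monoids. For general $M$ the unit group of $\A(M)$ is not dense, and the action is not described by a quotient stack. For example, any retraction of $X$ onto a subspace is an action of $\A(M)$, where $M=\{0,\epsilon\}$ with $2\epsilon=\epsilon$.

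\subsection*{Method}
Each face $F$ of $M$ gives an idempotent $e_F$ of $\A(M)$ and a retract $e_FX$ of $X$. By induction we pass to an \'etale cover on which all proper retracts are affine. Then either $X$ is affine, or the unit group $G$ is open and closed in $\A(M)$. In the second case we glue the proper retracts into an affine scheme, choose a $G$-equivariant affine \'etale neighbourhood of it, and show that the action of $G$ on this neighbourhood extends to $\A(M)$. The proofs have not been formalized.

\section{Conventions}\label{sec:conv}

Monoids are commutative and additive. We write $N^\times$ for the group of units of $N$, $N^{\gp}$ for its group completion, and $\mon E$ for the submonoid generated by a set $E$. A \emph{face} of $N$ is a submonoid $F$ such that $x+y\in F$, with $x,y\in N$, implies $x,y\in F$. The monomials of $\ZZ[M]$ are denoted $\chi^m$, and the $T$-points of $\A(M)$ are the homomorphisms $M\to(\cO(T),\times)$. For a group $H$ we write $\D(H)=\A(H)$.

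Algebraic spaces are those of \cite{Stacks}, with the size convention of \cite[\S2]{Survey}. They are fpqc sheaves \cite[Tag~0APL]{Stacks}. Geometric points have values in algebraically closed fields, and $\Gamma(X)=\Gamma(X,\cO_X)$.

An \emph{$M$-space} is a quasi-separated algebraic space over $\ZZ$ with an action of $\A(M)$. Its attractor $X^N=X^N_M$ sends $T$ to the set of equivariant morphisms $\A(N)\times T\to X$, and maps to $X$ by evaluation at $1$. A homomorphism $h\colon M\to L$ makes every $M$-space an $L$-space. We use the following facts from \cite[\S\S4, 5]{Survey}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The functor $X^N$ is an fppf sheaf with an action of $\A(N)$, and $X\mapsto X^N$ commutes with fibre products. An inclusion $N\subseteq N'$ gives $\iota_{N,N'}\colon X^N\to X^{N'}$. For a face $F$ of $N$ one has $p_{N,F}\circ\iota_{F,N}=\id$.
\item An action on $U=\Spec R$ is an $M$-grading of $R$, and $U^N$ is the closed subscheme defined by the $R_m$ with $m\notin N$. In particular $U^N_L=U_M^{h^{-1}(N)}$ for $h\colon M\to L$ and $N\subseteq L$.
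\end{enumerate}

If $X$ is a quasi-compact $M$-space, then $\Gamma(\A(M)\times X)=\Gamma(X)[M]$ by flat base change. So $\overline X=\Spec\Gamma(X)$ is an $M$-space and $X\to\overline X$ is equivariant.

If $S$ is affine with trivial action, then $S^N=S$ by (F2). Hence for an action over $S$ the attractor just defined is the attractor relative to $S$. Statements over a general scheme $S$ will be proved over the members of an affine open cover.

\section{Faces, idempotents and descent}

\subsection{Faces and idempotents}
The set $\cF(M)$ of faces of $M$ is closed in $\{0,1\}^M$, hence profinite. We identify a closed subset $\Omega\subseteq\cF(M)$ with the scheme $\Spec C(\Omega,\ZZ)$, where $C$ denotes locally constant functions. This scheme is flat and integral over $\ZZ$. The indicator function of a face $F$ is a point $e_F\in\A(M)(\ZZ)$. This defines a morphism $\cF(M)\to\A(M)$, and $e_Fe_{F'}=e_{F\cap F'}$. For a face $F$ of a magnet $N$, the point $e_F$ of $\A(N)$ acts on $X^N$ as $\iota_{F,N}\circ p_{N,F}$.

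For an $M$-space $X$ put
\[e_FX=\{x\in X\mid e_Fx=x\},\qquad X_\Omega=\{(F,x)\in\Omega\times X\mid e_Fx=x\}.\]
These are $M$-spaces, and they are equivariant retracts of $X$ and of $\Omega\times X$. Their formation commutes with fibre products. They are quasi-compact, respectively affine, if $X$ is. The action on $e_FX$ factors through $\A(M)\to\A(F)\cong e_F\A(M)$, so $e_FX$ is an $F$-space.

\begin{lemma}\label{lem:orbit}
Let $N$ be a magnet and $z$ a geometric point of $\A(N)$. Consider the face $Q=\{n\mid z(n)\neq0\}$ of $N$ and the face $\widetilde Q=\{m\mid (m+M)\cap Q\neq\emptyset\}$ of $M$. Then $e_{\widetilde Q}z=z$, and $z=ae_Q$ for a geometric point $a$ of $\A(M)$.
\end{lemma}

\begin{proof}
The first equality holds because $Q\subseteq\widetilde Q$. The map $Q^{\gp}\to\widetilde Q^{\gp}$ is injective: a relation $q+m=q'+m$ with $m\in\widetilde Q$ implies a relation $q+q''=q'+q''$ with $q''\in Q$. The multiplicative group of an algebraically closed field is divisible, so $z|_Q$ extends to a character of $\widetilde Q^{\gp}$. Let $a$ be this character on $\widetilde Q$, and zero on $M\setminus\widetilde Q$.
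\end{proof}

\begin{lemma}\label{lem:dichotomy}
Assume that some finite subset of $M$ is contained in no proper face. If the image of $M$ in $M^{\gp}$ is a group, then $M$ has an element $\epsilon=2\epsilon$ which lies in no proper face.
\end{lemma}

\begin{proof}
Let $m_0$ be the sum of the finite subset. By assumption there are $m_1,c\in M$ such that $u=m_0+m_1$ satisfies $u+c=c$. The face generated by $u$ is $M$, so $c+c'=nu$ for some $c'\in M$ and $n\geq1$. Then $u+nu=nu$, and we take $\epsilon=nu$.
\end{proof}

The next lemma is standard; see for instance the proof of \cite[Thm.~6.7]{Survey}.

\begin{lemma}\label{lem:homog}
Let $H$ be a group. Every stable closed subset of an affine $H$-space $\Spec R$ is the zero set of a homogeneous ideal.
\end{lemma}

\begin{proof}
Let $I$ be the radical ideal of the subset and $r\in I$. By stability, the coaction maps $r$ to a nilpotent element of $(R/I)[H]$. So all homogeneous components of some power of $r$ lie in $I$.
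\end{proof}

\subsection{Descent}
We record two standard consequences of the effective descent of quasi-compact separated \'etale schemes along integral surjections \cite[Exp.~VIII, Th.~9.4]{SGA4}.

\begin{lemma}\label{lem:descent}
Let $X$ be a quasi-separated algebraic space and $T'\to T$ an integral surjective morphism of algebraic spaces. Put $T''=T'\times_TT'$.
\begin{enumerate}
\item Let $U\to X$ be \'etale with $U$ affine, and let $x\colon T\to X$. Two lifts of $x$ to $U$ are equal if they agree on geometric points. A lift of $x|_{T'}$ descends to a lift of $x$ if its value at a geometric point depends only on the image of that point in $T$.
\item If $T$ is affine and $\Gamma(T)\to\Gamma(T')\rightrightarrows\Gamma(T'')$ is an equalizer diagram, so is $X(T)\to X(T')\rightrightarrows X(T'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphism $U\to X$ is quasi-compact, separated and \'etale. Its diagonal is open, which gives the first assertion. In the second, the two pullbacks of the lift to $T''$ agree by the first, and we apply descent \'etale locally on $T$.

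(ii) Suppose that two points of $X(T)$ agree on $T'$. Their equalizer is a monomorphism of finite type to $T$, and $T'$ surjects onto it. It is therefore proper over $T$, hence a closed subscheme. It equals $T$ because $T'\to T$ is schematically dominant. This argument remains valid after flat base change.

Let $x'\in X(T')$ have equal pullbacks to $T''$. Choose an \'etale morphism $V\to X$, with $V$ affine, whose image contains that of $x'$. The \'etale cover $T'\times_XV\to T'$ descends to an \'etale cover $T_1\to T$. Since $V$ is affine and the hypothesis is preserved by flat base change, the projection $T'\times_TT_1\to V$ descends to $T_1\to V$. By the uniqueness just proved, the two resulting morphisms $T_1\times_TT_1\to X$ agree. So $T_1\to X$ descends to $T$.
\end{proof}

\section{\'Etale morphisms and attractors}

In the next two propositions, $f\colon U\to X$ is an equivariant \'etale morphism of $M$-spaces with $U$ affine, and $N$ is a magnet. We do not assume that $X^N$ is representable.

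\begin{proposition}\label{prop:etale}
The morphism $U^N\to X^N$ is representable by schemes, quasi-affine and \'etale.
\end{proposition}

\begin{proof}
Let $T$ be affine and $\varphi\in X^N(T)$. Put $P=\A(N)\times T$ and $W=P\times_XU$. The morphism $W\to P$ is \'etale, separated and quasi-compact. So $W$ is quasi-affine, and it is a stable quasi-compact open subscheme of $\overline W$.

By Lemma~\ref{lem:orbit}, an equivariant morphism $\A(N)\times T'\to\overline W$ lands in $W$ if and only if its restriction to $\cF(N)\times T'$ does. The preimage of $W$ in the affine scheme $\cF(N)\times\overline W{}^N$ is a quasi-compact open. It is therefore of the form $\coprod_j\Omega_j\times T_j$, where the $\Omega_j$ form a finite partition of $\cF(N)$ into nonempty open sets and the $T_j$ are quasi-compact opens of $\overline W{}^N$. Thus $W^N=\bigcap_jT_j$ is quasi-affine, and so is
\[T\times_{X^N}U^N=T\times_{P^N}W^N.\]

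The $T'$-points of this scheme over $T$ are the equivariant sections of $W_{T'}\to P_{T'}$. Equivariance is the equality of two sections of an \'etale scheme of finite presentation over $\A(M)\times P_{T'}$. Sections of such schemes extend uniquely over nilpotent thickenings, and are compatible with cofiltered limits of affine schemes $T'$. Hence $T\times_{X^N}U^N\to T$ is formally \'etale and locally of finite presentation.
\end{proof}

The following result removes the separatedness and finiteness hypotheses from \cite[Prop.~6.1]{Survey}. Proposition~\ref{prop:etale} allows us to use the density argument which is applied to open immersions in the proof of \cite[Thm.~9.5]{Survey}.

\begin{proposition}\label{prop:face}
Assume that $N$ is cancellative, or that $e_{M^\times}$ acts trivially on $U$ and $X$. Then for every face $F$ of $N$ the morphism $\theta\colon U^N\to X^N\times_{X^F}U^F$ is an isomorphism.
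\end{proposition}

\begin{proof}
In the second case, replacing $N$ and $F$ by their faces $N\cap M^\times$ and $F\cap M^\times$ does not change the attractors. So we may assume that $N$ is cancellative. For a field $k$, the morphism $\D(N^{\gp})_k\to\A(N)_k$ is then dominant. Hence every nonempty open subset of $\A(N)_k$ contains an invertible geometric point.

By Proposition~\ref{prop:etale}, $\theta$ is representable and \'etale. It is $\A(N)$-equivariant. Let $y=(\varphi,\psi_0)$ be a $k$-point of its target. The set of $t\in\A(N)_k$ such that $ty$ lies in the image of $\theta$ is open. It contains $e_F$, because $e_Fy=\theta(\iota_{F,N}\psi_0)$. So it contains an invertible point, and $y$ lies in the image.

If $\psi,\psi'\in U^N(k)$ have the same image, then $e_F\psi=e_F\psi'$. The locus where $t\psi=t\psi'$ is open, because the diagonal of $\theta$ is open. It contains an invertible point, so $\psi=\psi'$. Thus $\theta$ is \'etale, surjective and universally injective.
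\end{proof}

\begin{definition}\label{def:magnetic}
A family of equivariant \'etale morphisms of $M$-spaces $U_i\to X$ is \emph{magnetic} if the map
\[\coprod_i(U_i)^N_L(k)\longrightarrow X^N_L(k)\]
is surjective for every homomorphism $M\to L$, every submonoid $N\subseteq L$ and every field $k$. It is a \emph{magnetic atlas} if moreover the $U_i$ are affine schemes. A \emph{magnetic cover} $U\to X$ is a magnetic family with one member; we call it \emph{affine} if $U$ is an affine scheme. The same definitions apply over a base $S$.
\end{definition}

Magnetic covers are stable under composition and under equivariant base change. A magnetic cover of $M$-spaces is a magnetic cover of $L$-spaces for every $M\to L$.

\begin{proposition}\label{prop:consequences}
Let $(U_i\to X)$ be a magnetic atlas and $N$ a magnet. Then $X^N$ is a quasi-separated algebraic space, unramified over $X$, and the $U_i^N$ form an \'etale cover of it. If $N$ is cancellative, $p_{N,F}$ is affine for every face $F$ of $N$.
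\end{proposition}

\begin{proof}
By Proposition~\ref{prop:etale}, the morphisms $U_i^N\to X^N$ are representable, quasi-compact and \'etale. They are jointly surjective and their sources are affine. So $X^N$ is a quasi-separated algebraic space \cite[Tag~04S6]{Stacks}. The composites $U_i^N\to U_i\to X$ are unramified. By Proposition~\ref{prop:face}, the base change of $p_{N,F}$ to $U_i^F$ is the affine morphism $U_i^N\to U_i^F$.
\end{proof}

\section{Magnetic atlases for groups}

In this section $H$ is an abelian group and $G=\D(H)$.

\subsection{Results from the literature}

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item \cite[Thm.~1.9]{AHHLR}. Let $\cX$ be a quasi-compact and quasi-separated algebraic stack with separated diagonal, all of whose stabilizers are of multiplicative type. There is a representable \'etale morphism $\cW\to\cX$ with a section over every residual gerbe, such that $\cW$ is affine over some $B\mathrm{GL}_n$ and has an affine good moduli space.
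\item \cite[Thms.~1.3, 1.5]{AHHLR}. Let $H$ be finitely generated, $Y$ an $H$-space of finite type over $\ZZ$, and $Z\subseteq Y$ a stable closed subspace which is an affine scheme. There is an equivariant \'etale morphism $U\to Y$, with $U$ affine, to which $Z$ lifts equivariantly. (Apply the first theorem to the identity of the closed substack $[Z/G]\subseteq[Y/G]$, and the second to the morphism from the resulting neighbourhood to $BG$.)
\item \cite[Thm.~1.2]{Envelope}. A representable unramified morphism of noetherian algebraic stacks is a closed immersion followed by a representable \'etale morphism of finite presentation.
\item \cite[Thms.~C, D]{Approx}. A quasi-compact and quasi-separated algebraic space is a cofiltered limit of spaces of finite presentation over $\ZZ$, with affine transition morphisms. If it is of finite type over an affine scheme $S$, it is a closed subspace of a space of finite presentation over $S$. If a cofiltered limit of quasi-compact and quasi-separated spaces with affine transition morphisms is affine, then one of its terms is affine. Finally, if $H$ is finitely generated and $\cX$ has a cover as in (R1), every representable morphism $\cX\to BG$ is an affine morphism followed by a representable morphism of finite presentation.
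\item \cite[Thm.~6.6]{Alper}. Let $R$ be a finitely generated ring graded by a finitely generated abelian group $\Lambda$. Every $\D(\Lambda)$-invariant morphism from $\Spec R$ to a quasi-separated algebraic space factors uniquely through $\Spec R_0$.
\end{enumerate}

If $H$ is finitely generated and $X$ is a quasi-compact $H$-space, (R1) applies to $[X/G]$. Indeed $G\times X\to X\times X$ is separated and quasi-compact, and the stabilizers are subgroup schemes of finite type of diagonalizable groups over fields.

\subsection{Construction of the charts}

\begin{lemma}\label{lem:approx}
Let $X$ be a quasi-compact $H$-space. There are a finitely generated subgroup $H_0\subseteq H$, an $H_0$-space $X_0$ of finite type over $\ZZ$, and an equivariant affine morphism $X\to X_0$.
\end{lemma}

\begin{proof}
For $H$ finitely generated, apply (R4) to $[X/G]\to BG$. We reduce the general case to this one.

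First, (R5) holds for every abelian group $\Lambda$ and every graded ring $R$ if the target $Y$ is quasi-compact. Indeed, by (R4) we may suppose $Y$ of finite presentation over $\ZZ$. Then $Y(R_0)$ and the equalizer of $Y(R)\rightrightarrows Y(R[\Lambda])$ both commute with filtered colimits of pairs $(R,\Lambda)$.

Choose an affine morphism $\pi\colon X\to Y$ with $Y$ of finite presentation over $\ZZ$. The morphism $(g,x)\mapsto\pi(gx)$ factors through $\D(H_0)\times X$ for some finitely generated $H_0\subseteq H$. So $\pi$ is invariant under $K=\D(H/H_0)$, and $\pi_*\cO_X$ is graded by $H/H_0$. Let $X'$ be the relative spectrum of its part of degree zero, and $q\colon X\to X'$ the natural affine morphism. By the previous paragraph and \'etale descent, for every affine scheme $T$, each $K$-invariant morphism $T\times X\to X'$ factors uniquely through $T\times X'$. In particular $(g,x)\mapsto q(gx)$ descends to $G\times X'\to X'$. By uniqueness this is an action in which $K$ acts trivially. By fpqc descent it comes from an action of $\D(H_0)$. Now apply the first case to $X'$.
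\end{proof}

\begin{proposition}\label{prop:group}
Let $X$ be a quasi-compact $H$-space.
\begin{enumerate}
\item There is an equivariant \'etale morphism $f\colon U\to X$, with $U$ affine, such that for every field $k$ each $x\in X(k)$ has a lift $u\in U(k)$ with the same stabilizer in $G_k$.
\item Every such $f$ is a magnetic cover.
\item Let $i\colon Z\to X$ be equivariant, with $Z$ affine and $\Gamma(X)\to\Gamma(Z)$ surjective. Then $i$ lifts equivariantly to some affine magnetic cover of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The property is preserved by equivariant affine base change, so by Lemma~\ref{lem:approx} we may suppose $H$ finitely generated. Take $\cW\to[X/G]$ as in (R1) and put $U=\cW\times_{[X/G]}X$. This algebraic space is affine over $\cW$, so its global section functor is exact on quasi-coherent sheaves. By Serre's criterion \cite[Thm.~8.7]{Approx}, $U$ is affine. The section over the residual gerbe of $x$ gives a lift $u\in U(k)$, and splits the inclusion of the stabilizer of $u$ in that of $x$. So this inclusion is an equality.

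(ii) Let $H\to L$ be a homomorphism and $N\subseteq L$. The idempotent $e_{L^\times}$ maps to $1\in G$. By Proposition~\ref{prop:face} for the face $N^\times$, we may suppose that $N$ is a group. Then all three actions, on $\A(N)$, $U$ and $X$, factor through $\D(L^\times)=e_{L^\times}\A(L)$, so we may suppose that $L$ is a group. Since $\D(L)\to\D(N)$ is an fpqc torsor under $\D(L/N)$, the attractors of $N$ are the fixed-point functors of $\D(L/N)$. A $k$-point of $X$ fixed by this group has a fixed lift, by the property in (i).

(iii) Take $X\to X_0$ and $H_0$ as in Lemma~\ref{lem:approx}. By a limit argument, $Z\to X_0$ factors through an equivariant morphism $Z_0\to X_0$, where $\Gamma(Z_0)\subseteq\Gamma(Z)$ is generated by homogeneous elements $t_1,\dots,t_n$. Enlarge $H_0$ so that it contains their degrees, and lift them to homogeneous elements of $\Gamma(X)$. These lifts define an equivariant affine morphism $X\to X_1=X_0\times\mathbb A^n$. The composite $Z\to X_1$ factors through the morphism of $H_0$-spaces $Z_0\to X_1$, which is a monomorphism because $Z_0\to\mathbb A^n$ is a closed immersion.

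Apply (R3) to the quotient of $Z_0\to X_1$ by $\D(H_0)$, and then (R2). We obtain an equivariant \'etale morphism $U_1\to X_1$, with $U_1$ affine, to which $Z_0$ lifts equivariantly. The disjoint union of $U_1\times_{X_1}X$ and a cover as in (i) has the required properties.
\end{proof}

\begin{corollary}\label{cor:group}
In an $H$-space $X$, if $V$ is a quasi-compact open, then so is $GV$. Every $H$-space has a magnetic atlas.
\end{corollary}

\begin{proof}
The morphism $G\to\Spec\ZZ$ is universally open, being a limit of flat morphisms of finite presentation with affine surjective transition morphisms. The action $G\times X\to X$ is isomorphic to the projection, so it is open. This gives the first assertion. Hence the image of any morphism $\A(N)_k\to X$ lies in a stable quasi-compact open. Take affine magnetic covers of all such opens.
\end{proof}

\subsection{Cancellative monoids}

\begin{proposition}\label{prop:cancel}
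Let $M$ be cancellative, $X$ an $M$-space and $e=e_{M^\times}$. The retraction $X\to eX$ is affine.
\end{proposition}

\begin{proof}
Put $H=M^{\gp}$ and $Y=eX$. By Corollary~\ref{cor:group} and Proposition~\ref{prop:consequences}, $X^M_H\to X^{M^\times}_H$ is affine. The orbit maps of the $M^\times$-space $Y$ define a morphism $Y\to X_H^{M^\times}$. So
\[X^+=X^M_H\times_{X_H^{M^\times}}Y\]
is affine over $Y$. A point $(\varphi,y)$ of $X^+$ satisfies $\varphi(e)=y$. Define $o\colon X\to X^+$ by $o(x)=(a\mapsto ax,\,ex)$, and $r\colon X^+\to X$ by $r(\varphi,y)=\varphi(1)$. Then $o$ is a $Y$-morphism and $r\circ o=\id$.

Every point $\psi$ of $Y^M_H$ satisfies $\psi(1)=\psi(e)$. Indeed, $Y$ has a magnetic atlas as an $M^\times$-space, so \'etale locally $\psi$ lifts to an affine $M^\times$-space. By (F2) it then factors through $\A(M)\to\A(M^\times)$, which identifies $1$ and $e$. Taking $\psi=e\varphi$ gives $e\varphi(1)=y$. So $r$ is also a $Y$-morphism. Thus $X$ is the equalizer of the $Y$-endomorphisms $\id$ and $o\circ r$ of $X^+$, which is a closed subspace.
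\end{proof}

\begin{corollary}\label{cor:contract}
If the image $\overline M$ of a monoid $M$ in $M^{\gp}$ is not a group, there is a proper face $F$ of $M$ such that $X\to e_FX$ is affine for every $M$-space $X$.
\end{corollary}

\begin{proof}
Regard $X$ as an $\overline M$-space, and let $F$ be the preimage of $\overline M{}^\times$.
\end{proof}

\section{Magnetic atlases for monoids}

\subsection{Extending the action of the unit group}

\begin{proposition}\label{prop:key}
Assume that $\epsilon=2\epsilon\in M$ lies in no proper face. Let $X$ be a quasi-compact $M$-space such that $e_FX$ is affine for every proper face $F$. Then $X$ has an affine magnetic cover.
\end{proposition}

\begin{proof}
The elements $m$ with $\epsilon\in m+M$ form a face containing $\epsilon$, so they exhaust $M$. Hence $H=M+\epsilon$ is a group with neutral element $\epsilon$. The idempotent function $\chi^\epsilon$ gives a decomposition
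\[\A(M)=G\sqcup B,\qquad G=\{\chi^\epsilon=1\}=\D(H),\qquad B=\{\chi^\epsilon=0\},\]
in which $G$ is the unit group and $B$ is an ideal. The set $\partial=\{F\mid\epsilon\notin F\}$ of proper faces is open and closed in $\cF(M)$.

\emph{Step 1: gluing the proper retracts.} For $F\in\partial$, the affine scheme $e_FX$ is the limit of the $X_\Omega$, where $\Omega$ runs over the open and closed neighbourhoods of $F$ in $\partial$. By (R4) one of these is affine. By compactness of $\partial$, the space $X_\partial$ is affine.

Put $R=\Gamma(X)$ and $\partial_m=\{F\in\partial\mid m\in F\}$. The idempotent endomorphism $(F,x)\mapsto(F,e_Fx)$ of $\partial\times X$ acts on the summand $C(\partial,R_m)$ of $\Gamma(\partial\times X)$ by the indicator function of $\partial_m$. Therefore
\[\Gamma(X_\partial)=\bigoplus_{m\in M}C(\partial_m,R_m).\]
The same formula holds for $\overline X=\Spec R$. So $X_\partial\to\overline X_\partial$ is an isomorphism, and $X_\partial$ is integral over $\overline X$. Let $Z\subseteq\overline X$ be its scheme-theoretic image. Then $X_\partial\to Z$ is integral and surjective, and $\Gamma(Z)=\bigoplus_{\partial_m\neq\emptyset}R_m$. Moreover
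\[X_\partial\times_ZX_\partial=(\overline X_\partial)_\partial=(X_\partial)_\partial=X_\partial\times_XX_\partial,\]
with ring $\bigoplus_mC(\partial_m\times\partial_m,R_m)$. If $\partial_m\neq\emptyset$, the equalizer of $C(\partial_m,R_m)\rightrightarrows C(\partial_m\times\partial_m,R_m)$ is $R_m$. So Lemma~\ref{lem:descent}(ii) applies, and $X_\partial\to X$ descends to $i\colon Z\to X$. By the uniqueness in that lemma, $i$ is equivariant and its composite with $X\to\overline X$ is the inclusion of $Z$. In particular $i$ is a monomorphism and $\Gamma(X)\to\Gamma(Z)$ is surjective. We regard $Z$ as a subfunctor of $X$.

\emph{Step 2: a chart for $G$.} By Proposition~\ref{prop:group}(iii) there are an affine magnetic cover of $H$-spaces $f\colon U\to X$ and a $G$-equivariant lift $s\colon Z\to U$ of $i$. Lemma~\ref{lem:descent}(i) gives the following rule.
\begin{itemize}
\item[$(*)$] Let $\gamma\colon T\to X$ factor through $Z$ after an integral surjection $T'\to T$. Then $\gamma$ has a unique lift to $U$ whose value at each geometric point $t$ is $s(\gamma(t))$.
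\end{itemize}

\emph{Step 3: the action of $\A(M)$ on $U$.} The morphism $B_\partial\to B$ is integral. It is surjective, since a geometric point $b$ of $B$ satisfies $e_Fb=b$ for the proper face $F=\{m\mid b(m)\neq0\}$. The action morphism $B\times X\to X$ factors through $X_\partial$ after pullback to $B_\partial\times X$, by $(F,b,x)\mapsto(F,bx)$. So by $(*)$ it lifts to $\mu\colon B\times X\to U$.

Define $\A(M)\times U\to U$ by the given action on $G\times U$, and by $b\cdot u=\mu(b,f(u))$ on $B\times U$. This morphism lies over the action on $X$, so associativity can be checked on geometric points. There $b\cdot u=s(bf(u))$, and for $g\in G$, $b\in B$ and $a\in\A(M)$ we have
\[g\cdot(b\cdot u)=s(gbf(u))=(gb)\cdot u,\qquad b\cdot(a\cdot u)=s(baf(u))=(ba)\cdot u.\]
Thus $U$ is an $M$-space and $f$ is equivariant. It remains to show that $f$ is magnetic for $M$.

\emph{Step 4: decomposition of a test scheme.} Let $h\colon M\to L$ be a homomorphism, $N\subseteq L$, $k$ a field, $P=\A(N)_k$, and $\varphi\colon P\to X$ an $\A(L)$-equivariant morphism. Put $\eta=h(\epsilon)$, and consider the monoids $L_1=L+\eta$ and $N_1=N+\eta$, with neutral element $\eta$. The preimages of $G$ and $B$ give $\A(L)=\A(L_1)\sqcup B_L$. We have two $\A(L_1)$-stable closed subschemes of $P$:
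\[P_0=V(\chi^n\mid n\in N\cap L_1),\qquad P_1=\A(N_1)_k,\]
the second embedded by the surjection $N\to N_1$.

They cover $P$. Indeed, let $z$ be a geometric point with $z(n_0)\neq0$ for some $n_0\in N\cap L_1$. If $n,n'\in N$ and $n+\eta=n'+\eta$, then $n+n_0=n'+n_0$, so $z(n)=z(n')$. Hence $z\in P_1$. Also $B_L\cdot P\subseteq P_0$, because the points of $B_L$ vanish on $L_1$.

Let $z$ be a geometric point of $P_0$, with $Q$ and $\widetilde Q$ as in Lemma~\ref{lem:orbit} for $N\subseteq L$. Then $Q\cap L_1=\emptyset$, which means that $\eta\notin\widetilde Q$. So, with $\partial'=\{F\in\cF(L)\mid\eta\notin F\}$, the integral morphism $(P_0)_{\partial'}\to P_0$ is surjective. Its composite with $\varphi$ factors through $X_\partial$, by $(F,z)\mapsto(h^{-1}(F),\varphi(z))$. By $(*)$ we obtain a lift $\psi_0\colon P_0\to U$ with $\psi_0(z)=s(\varphi(z))$ on geometric points. It is $\A(L_1)$-equivariant, since $\A(L_1)$ acts on $U$ and $X$ through $G$.

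\emph{Step 5: the lift.} We construct an $\A(L_1)$-equivariant lift $\psi_1$ of $\varphi|_{P_1}$ which agrees with $\psi_0$ on $P_0\cap P_1$. If this intersection is empty, such a lift exists because $f$ is magnetic for $H$; use the homomorphism $H\to L_1$ induced by $h$.

Otherwise $P_0\cap P_1$ is defined in $P_1$ by a proper monomial ideal, so it contains $O=\A(N_1^\times)_k$. The idempotent $e'=e_{L_1^\times}$ maps to $1\in G$. By Proposition~\ref{prop:face}, $\psi_0|_O$ extends to an $\A(L_1)$-equivariant lift $\psi_1$ on $P_1$. Let $D\subseteq P_0\cap P_1$ be the closed set on which $\psi_0$ and $\psi_1$ differ. It is disjoint from $O$. It is stable under $\A(L_1)$, since this monoid acts on $U$ through a group.

Suppose that $D\neq\emptyset$. Applying $e'$, we see that $D$ meets $e'P_1=\A(N_2)_k$, where $N_2=N_1\cap L_1^\times$. The intersection is closed and stable under $\D(L_1^\times)$. By Lemma~\ref{lem:homog} it is defined by a proper monomial ideal of $k[N_2]$. As $N_2^\times=N_1^\times$, it contains $O$, a contradiction. So $D=\emptyset$.

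By Lemma~\ref{lem:descent}(i) for $P_0\sqcup P_1\to P$, the morphisms $\psi_0$ and $\psi_1$ glue to a lift $\psi\colon P\to U$ of $\varphi$. We check equivariance on geometric points. For $\A(L_1)$ it holds by construction. For $b\in B_L$ we have $bz\in P_0$, and so
\[\psi(bz)=s(\varphi(bz))=s(b\varphi(z))=b\cdot\psi(z).\qedhere\]
\end{proof}

\subsection{The induction}
The monoid may have infinitely many faces. The following notion provides a finite parameter for the induction.

\begin{definition}
Let $\Sigma\subseteq M$ be finite. An $M$-space $X$ has \emph{level $\Sigma$} if the retraction $e_FX\to e_{F'}X$ is affine for all faces $F'\subseteq F$ with $F'\cap\Sigma=F\cap\Sigma$.
\end{definition}

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item Affine $M$-spaces have every level, and the spaces of level $\Sigma$ are stable under fibre products.
\item If $X$ has level $\Sigma$, then $e_FX$ has level $\Sigma\cap F$, and hence also level $\Sigma$.
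\item Every quasi-compact $M$-space has some level.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. For the second, given compatible affine morphisms $X_j\to Y_j$, $j=1,2,3$, the morphisms
\[X_1\times_{X_2}X_3\to X_1\times_{Y_2}X_3\to Y_1\times_{Y_2}Y_3\]
are a closed immersion and an affine morphism, respectively.

(ii) This follows from $e_{F'}(e_FX)=e_{F'\cap F}X$.

(iii) Write $X=\lim X_\lambda$ as in (R4), with affine projections $\pi_\lambda$. The morphism $(a,x)\mapsto\pi_\lambda(ax)$ factors through $\A(\mon{\Sigma_\lambda})\times X$ for some finite $\Sigma_\lambda\subseteq M$. So $\pi_\lambda\circ e_F$ depends only on $F\cap\Sigma_\lambda$. Fix one projection $\pi$. There are only finitely many distinct morphisms $\pi\circ e_F$, and $\pi$ is one of them. Choose $\lambda$ such that they all factor through $\pi_\lambda$, and put $\Sigma=\Sigma_\lambda$.

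Let $F'\subseteq F$ have the same intersection with $\Sigma$. The space $Y=e_{F'}X\times_{X_\lambda}X$ is affine over $e_{F'}X$. The map $x\mapsto(e_{F'}x,x)$ identifies $e_FX$ with the subfunctor of $Y$ of those $(y,x)$ which satisfy $e_{F'}x=y$ and $e_Fx=x$. By the choice of $\lambda$, every point $(y,x)$ of $Y$ satisfies
\[\pi(e_{F'}x)=\pi(e_{F'}y)=\pi(y),\qquad\pi(e_Fx)=\pi(e_Fy)=\pi(y)=\pi(x).\]
Since $\pi$ is separated, the two conditions define a closed subspace of $Y$.
\end{proof}

\begin{theorem}\label{thm:atlas}
For every commutative monoid $M$, every quasi-compact $M$-space has an affine magnetic cover.
\end{theorem}

\begin{proof}
Let $X$ have level $\Sigma$. We use induction on $\#\Sigma$, for all monoids at once. Let $F_0$ be the face generated by $\Sigma$. Then $X\to e_{F_0}X$ is affine, so an affine magnetic cover of the $F_0$-space $e_{F_0}X$ pulls back to one of $X$. This $F_0$-space has level $\Sigma$. We may therefore assume that no proper face of $M$ contains $\Sigma$.

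Let $F_1,\dots,F_r$ be the proper faces generated by subsets of $\Sigma$; there are none if $\Sigma=\emptyset$. Suppose that $e_{F_j}X$ is affine for $1\leq j<i$. The space $e_{F_i}X$ has level $\Sigma\cap F_i\subsetneq\Sigma$, so by induction it has an affine magnetic cover $V$. Put
\[X'=X\times_{e_{F_i}X}V.\]
This is a quasi-compact magnetic cover of $X$, of level $\Sigma$ by Lemma~\ref{lem:level}. The space $e_{F_i}X'=e_{F_i}V$ is affine. For $j<i$, so is
\[e_{F_j}X'=e_{F_j}X\times_{e_{F_i}e_{F_j}X}e_{F_j}V,\]
because all three terms are affine. After $r$ such replacements we may assume that all $e_{F_i}X$ are affine. If $F$ is any proper face, $F\cap\Sigma$ generates one of the $F_i$, and $e_FX\to e_{F_i}X$ is affine. So $e_FX$ is affine for every proper face.

If the image of $M$ in $M^{\gp}$ is not a group, $X$ is now affine by Corollary~\ref{cor:contract}. Otherwise Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:key} give the cover.
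\end{proof}

\subsection{Spaces which are not quasi-compact}

\begin{lemma}\label{lem:qc}
Let $X$ be an $M$-space. Assume that $M$ is cancellative, or that there is a finite $\Sigma\subseteq M$ such that the endomorphism $e_F$ of $X$ depends only on $F\cap\Sigma$. Then every quasi-compact subset $K\subseteq|X|$ lies in a stable quasi-compact open.
\end{lemma}

\begin{proof}
In the first case, apply Corollary~\ref{cor:group} to the $M^\times$-space $e_{M^\times}X$ and use Proposition~\ref{prop:cancel}.

In the second case we use induction on $\#\Sigma$. As in Theorem~\ref{thm:atlas}, we may assume that no proper face contains $\Sigma$. There are finitely many distinct retracts $e_FX$ with $F$ proper, and each satisfies the hypothesis with $\Sigma\cap F$. Choose in each a stable quasi-compact open $V_F\supseteq e_F(K)$. The finite intersection $X'=\bigcap_Fe_F^{-1}(V_F)$ is a stable open containing $K$, and $X'\to X$ is quasi-compact. So $e_FX'=X'\cap V_F$ is quasi-compact for $F$ proper.

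If Corollary~\ref{cor:contract} applies, $X'$ is quasi-compact. Otherwise write $\A(M)=G\sqcup B$ as in Proposition~\ref{prop:key}. Choose a quasi-compact open $V\subseteq X'$ containing $K$ and all $e_FX'$ with $F$ proper. Then $B\cdot X'\subseteq V$, so the quasi-compact open $GV$ is stable.
\end{proof}

\begin{corollary}\label{cor:atlas}
Let $X$ be a quasi-separated algebraic space over $S$ with an action of $\A(M)_S$. If $X\to S$ is quasi-compact, or $M$ is finitely generated, or $M$ is cancellative, then $X$ has a magnetic atlas.
\end{corollary}

\begin{proof}
We may assume $S$ affine. The first case is Theorem~\ref{thm:atlas}. In the other two, Lemma~\ref{lem:qc} applies, with $\Sigma$ a generating set if $M$ is finitely generated. Take affine magnetic covers of all stable quasi-compact opens.
\end{proof}

\section{Representability and fixed-point-reflecting atlases}

In Sections 7 to 9, $X$ is a quasi-separated algebraic space over a scheme $S$ with an action of $\A(M)_S$.

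\subsection{Representability}

\begin{theorem}\label{thm:rep}
Assume that $X\to S$ is quasi-compact or locally of finite type, or that $M$ is finitely generated or cancellative. Then every attractor $X^N$ is an algebraic space, quasi-separated over $S$ and unramified over $X$. If $X\to S$ is quasi-compact, separated, or locally of finite presentation, then $X^N\to S$ has the same property.
\end{theorem}

\begin{proof}
We may assume $S$ affine. In the cases of Corollary~\ref{cor:atlas}, the first assertion is Proposition~\ref{prop:consequences}.

Suppose that $X\to S$ is locally of finite type, and let $V\subseteq X$ be a quasi-compact open. The morphism $\cF(M)\times V\to X$ lands in a quasi-compact open, which by (R4) is closed in a space of finite presentation over $S$. By a limit argument, there is a finite $\Sigma_V\subseteq M$ such that $e_F|_V$ depends only on $F\cap\Sigma_V$. For finite $\Sigma$, let $X(\Sigma)$ be the stable subfunctor of those $x$ such that $e_Fx=e_{F'}x$ whenever $F\cap\Sigma=F'\cap\Sigma$. Over each $V$ it is a finite intersection of equalizers, so it is an $M$-space. Also $V\subseteq X(\Sigma_V)$. By Lemma~\ref{lem:qc}, every quasi-compact open of $X$ therefore lies in a stable subfunctor which is a quasi-compact $M$-space.

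Let $X^N\langle V\rangle\subseteq X^N$ consist of the morphisms $\A(N)\times T\to X$ which map $\cF(N)\times T$ into $V$. These subfunctors are open, since $\cF(N)\times T\to T$ is universally closed, and they form a directed cover of $X^N$. Choose a quasi-compact open $V'\supseteq\A(M)\cdot V$ and a stable quasi-compact $M$-space $Y$ with $V'\subseteq Y\subseteq X$. By Lemma~\ref{lem:orbit}, the points of $X^N\langle V\rangle$ factor through $V'$. So $X^N\langle V\rangle$ is open in $Y^N$. It is thus a quasi-separated algebraic space unramified over $V'$, and the first assertion follows.

If $X$ is quasi-compact, $X^N$ is covered by one affine scheme $U^N$, by Theorem~\ref{thm:atlas}. If $X$ is separated, $X^N\to X$ is a monomorphism \cite[Prop.~4.12]{Survey}. If $X$ is locally of finite presentation, $X^N$ is limit preserving over $S$ \cite[Prop.~4.10]{Survey}.
\end{proof}

\subsection{Change of monoid}
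Let $S$ be affine and let $(U_i\to X)$ be a magnetic atlas. By Theorem~\ref{thm:atlas}, each $U_i\times_XU_j$ has an affine magnetic cover $V_{ij}$. By (F1) and Proposition~\ref{prop:consequences}, for every $M\to L$ and $N\subseteq L$ we get a coequalizer diagram of fppf sheaves
\begin{equation}\label{eq:presentation}
\coprod_{i,j}(V_{ij})^N_L\rightrightarrows\coprod_i(U_i)^N_L\longrightarrow X^N_L.
\end{equation}
The affine schemes $U_i$ and $V_{ij}$ do not depend on $L$ or $N$. The next theorem should be compared with \cite[Props.~5.9, 5.10]{Survey}, where the monoids are restricted unless $X$ is affine over $S$.

\begin{theorem}\label{thm:change}
Assume that $X$ has a magnetic atlas.
\begin{enumerate}
\item For $h\colon M\to L$ and $N\subseteq L$, the natural morphism $X_M^{h^{-1}(N)}\to X^N_L$ is an isomorphism.
\item For magnets $N,N'\subseteq M$ one has $(X^N)^{N'}=X^{N\cap N'}$, and $(X^N)^{N'}\to X^N$ corresponds to $\iota_{N\cap N',N}$.
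\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $S$ affine. Then (i) follows from \eqref{eq:presentation} and (F2). A $T$-point of $(X^N)^{N'}$ is a morphism $\A(N)\times\A(N')\times T\to X$ which is equivariant in each of the first two variables. This is a point of $X^{N\times N'}_{M\times M}$ for the diagonal homomorphism $M\to M\times M$. So (ii) follows from (i).
\end{proof}

\subsection{Fixed-point-reflecting atlases}
Let $M$ be an abelian group and $G=\D(M)$. For a subgroup $Z\subseteq M$, fpqc descent along $G\to\D(Z)$ identifies $X^Z$ with the fixed-point functor of $\D(M/Z)$. An equivariant morphism $U\to X$ is \emph{strongly-FPR} if $U^Z=U\times_XX^Z$ for all $Z$. A \emph{strongly-FPR atlas} is an \'etale cover by strongly-FPR morphisms from schemes affine over $S$ \cite[Def.~6.2]{Survey}.

\begin{theorem}\label{thm:fpr}
The following conditions are equivalent, and they hold if $X\to S$ is separated.
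\begin{enumerate}
\item $X$ has an \'etale cover by strongly-FPR morphisms from affine schemes.
\item $X^Z\to X$ is a closed immersion for every subgroup $Z\subseteq M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F2) and descent of closed immersions, (i) implies (ii). If $X\to S$ is separated, the locus $gx=x$ is closed in $\D(M/Z)\times X$, and $X^Z$ is defined by the coefficients of its local equations. So (ii) holds.

Assume (ii). We remove from a chart the locus where stabilizers change, as in the proof of \cite[Thm.~6.7]{Survey}. By Corollary~\ref{cor:group} we may assume $S$ affine and $X$ quasi-compact. Take $f\colon U\to X$ as in Proposition~\ref{prop:group}(i). The scheme
\[I=\{(g,u)\in G\times U\mid gf(u)=f(u)\}\]
is quasi-compact, and the locus $I'$ where $gu=u$ is open in it. Let $D\subseteq U$ be the image of $I\setminus I'$. It is the set of points $u$ whose stabilizer differs from that of $f(u)$. It is $G$-stable, and $U\setminus D$ surjects onto $X$.

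For $u\in U(k)$, the stabilizer of $f(u)$ is that of some $u'\in U(k)$. So it equals $\D(M/Z)_k$, where $Z$ is generated by the degrees of the homogeneous functions which do not vanish at $u'$. Hence
\[D=\bigcup_Z\bigl(f^{-1}(X^Z)\setminus U^Z\bigr).\]
By Proposition~\ref{prop:etale}, the monomorphism $U^Z\to f^{-1}(X^Z)$ is \'etale, hence open. By (ii), each term of the union is closed in $U$. Thus $D$ is stable under specialization. It is the image of a quasi-compact scheme, so it is closed \cite[Tag~05JL]{Stacks}. By Lemma~\ref{lem:homog}, $U\setminus D$ is a union of stable affine opens. Over these $I=I'$, so they are strongly-FPR over $X$.
\end{proof}

\begin{corollary}\label{cor:fpr}
Every separated algebraic space over $S$ with an action of $\D(M)_S$ has a strongly-FPR atlas if and only if the diagonal of $S$ is affine.
\end{corollary}

\begin{proof}
If the diagonal is affine, every affine scheme over $S$ is affine over $S$ as a morphism, and Theorem~\ref{thm:fpr} applies. The converse extends the example of \cite[Rem.~6.9]{Survey}. Let $V,V'\subseteq S$ be affine opens, and let $(U_i\to V)$ be an atlas for the trivial action on $V$. Both $U_i=U_i\times_SV$ and $U_i\times_SV'$ are affine. By \'etale descent, $V\cap V'\to V$ is affine.
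\end{proof}

\section{Geometry of attractors}

\begin{theorem}\label{thm:BB}
Let $M$ be cancellative, $X\to S$ smooth, $N$ a magnet and $F$ a face of $N$.
\begin{enumerate}
\item The spaces $X^N$ and $X^F$ are smooth over $S$, and $p_{N,F}$ is affine and smooth. The conormal sheaf $\mathcal E$ of its section $\iota_{F,N}$ is finite locally free.
\item For every affine scheme $T$ over $X^F$ there is a $T$-isomorphism $X^N\times_{X^F}T\cong\Spec_T\Sym\mathcal E_T$ which takes $\iota_{F,N}$ to the zero section.
\item If $X$ is a scheme, so are $X^N$ and $X^F$, and $p_{N,F}$ is an affine space fibration, Zariski locally trivial on $X^F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume $S$ affine. Let $U$ be a member of a magnetic atlas. It is smooth and affine, so the degrees occurring in $\Gamma(U)$ lie in a finitely generated subgroup $H_0\subseteq M^{\gp}$. By (F2), $U^N=U_{H_0}^{N\cap H_0}$, and similarly for $F$. By the affine case of \cite[Thm.~9.5]{Survey}, the schemes $U^N$ and $U^F$ are smooth over $S$, and $U^N\to U^F$ is isomorphic to a vector bundle. Propositions~\ref{prop:face} and~\ref{prop:consequences} now give (i).

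(ii) We use the graded splitting argument of the same theorem. The group $\D(M^{\gp}/F^{\gp})$ acts on $X^N$ and acts trivially on $X^F$. So the algebra of the affine morphism $p_{N,F}$ is graded by $M^{\gp}/F^{\gp}$. Since $F$ is a face, $N\cap F^{\gp}=F$, and the image $\overline N$ of $N$ in $M^{\gp}/F^{\gp}$ has no nonzero units. On the charts $U^N\to U^F$ one sees that all degrees lie in $\overline N$, that the part of degree zero is $\cO_{X^F}$, and that the other parts form the ideal of $\iota_{F,N}$.

Put $R=\Gamma(X^N\times_{X^F}T)$. This is a smooth algebra over $R_0=\Gamma(T)$, so its degrees lie in a finitely generated submonoid $\overline N_0\subseteq\overline N$. There is a homomorphism $w\colon\overline N_0\to\NN$ with $w^{-1}(0)=0$ \cite[Lem.~3.10]{Survey}. Grade $R$ by means of $w$. The ideal of the section is $J=R_{>0}$, and $J/J^2=\Gamma(T,\mathcal E_T)$ is projective over $R_0$. A graded splitting of $J\to J/J^2$ gives a graded homomorphism $\Sym_{R_0}(J/J^2)\to R$. By smoothness it induces isomorphisms $\Sym^n(J/J^2)\to J^n/J^{n+1}$. The filtrations by powers of the augmentation ideals are finite in each degree, so the homomorphism is bijective.

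(iii) The morphism $X^{N^\times}\to X$ is a monomorphism, because $\D(M^{\gp})\to\D(N^\times)$ is faithfully flat. It is locally of finite type, hence representable by schemes \cite[Tag~0418]{Stacks}. Both $X^N$ and $X^F$ are affine over $X^{N^\times}$, so they are schemes. Apply (ii) to the affine opens of $X^F$ on which $\mathcal E$ is free.
\end{proof}

\section{Pure magnets}

We say that $N$ and $N'$ \emph{have the same attractor}, and write $N\sim N'$, if $X^N$ and $X^{N'}$ are equivariantly isomorphic over $X$. A magnet is \emph{pure} if it is the least element of its class. For $X$ separated over $S$ the attractors are subfunctors of $X$, and these are the notions of \cite[Def.~13.1]{Survey}.

\begin{theorem}\label{thm:finite}
Let $M$ be a commutative monoid, $S$ a quasi-compact scheme, and $X$ a quasi-separated algebraic space of finite type over $S$ with an action of $\A(M)_S$.
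\begin{enumerate}
\item There is a finite set $E\subseteq M$ such that $X^{\mon{N\cap E}}\to X^N$ is an isomorphism for every magnet $N$. In particular there are at most $2^{\#E}$ attractors, and every pure magnet is generated by a subset of $E$.
\item Every attractor is the attractor of exactly one pure magnet.
\item Every sum of pure magnets is pure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose first that $S$ is affine. By Theorem~\ref{thm:atlas} there are affine magnetic covers $U\to X$ and $V\to U\times_XU$. Both $U$ and $V$ are \'etale over $X$, hence of finite type over $S$. Choose finitely many homogeneous generators of the $\Gamma(S)$-algebras $\Gamma(U)$ and $\Gamma(V)$, and let $E$ be any finite set containing their degrees.

A monomial in the generators whose degree is not in $N$ involves a generator whose degree is not in $N$. So, by (F2), $U^N$ and $V^N$ are defined by the generators with degree outside $N$. They depend only on $N\cap E$, which is unchanged when $N$ is replaced by $\mon{N\cap E}$. The assertion follows from \eqref{eq:presentation}. For general $S$, take the union of the sets $E$ attached to the members of a finite affine open cover.

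(ii) Let $N\sim N'$. By Theorem~\ref{thm:change}(ii), $(X^{N'})^{N'}\to X^{N'}$ is an isomorphism. Hence so is $(X^N)^{N'}\to X^N$, which is $\iota_{N\cap N',N}$. Thus each class is stable under finite intersections. By (i), if it contains $N'$, it contains $\mon{N'\cap E}$. There are finitely many magnets of this last form in the class, and their intersection is its least element.

(iii) Let $N=\sum_iN_i$ with all $N_i$ pure, and let $N'\sim N$. As just shown, $X^{N\cap N'}\to X^N$ is an isomorphism. Taking $N_i$-attractors and using Theorem~\ref{thm:change}(ii) gives $N_i\cap N'\sim N_i$. So $N_i\subseteq N'$ for every $i$, and $N\subseteq N'$.
\end{proof}

For nonseparated $X$, the definition in \cite{Survey} compares the images of the attractors in $X$. Part (i) gives the same finiteness statements for that definition.

\section{Counterexamples}\label{sec:examples}

\begin{example}[Finiteness needs quasi-separatedness]
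Let $S=\Spec\mathbb C$ and $M=\ZZ$. For a root of unity $\zeta$ of squarefree order, let $V_\zeta\subseteq\mathbb A^1$ be the complement of the prime numbers dividing that order. Then $\Lambda=\coprod_\zeta\{\zeta\}\times V_\zeta$ is an \'etale group scheme over $\mathbb A^1$, which acts freely on $\mathbb G_m\times\mathbb A^1$ by multiplication. The quotient $X$ is a smooth quasi-compact algebraic space with an action of $\mathbb G_m$. For a prime $p$, the attractor $X^{p\ZZ}=X^{\mu_p}$ is the preimage of $\mathbb A^1\setminus\{p\}$. So there are infinitely many attractors.
\end{example}

\begin{example}[Atlases need not exist without quasi-compactness]
Let $M$ be generated by $a_1,a_2,\dots$ with relations $a_i+a_j=a_j$ for $i<j$, and let $k$ be a field. The stable open subscheme $X=\A(M)_k\setminus\{1\}$ is separated and locally of finite type, but not quasi-compact. It is the union of the lines $L_n=\{(1,\dots,1,t,0,\dots)\}$, with $t$ in position $n$, and the point $t=1$ of $L_n$ is the origin of $L_{n+1}$. A nonempty stable open contains the origin of $L_1$, which is the zero of $\A(M)_k$. If it contains the origin of $L_n$, it contains a point of $L_n$ with $t\neq0$, and hence all of $L_n$. So it equals $X$. Therefore no nonempty affine scheme has an equivariant \'etale morphism to $X$.
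\end{example}

\begin{example}[Magnetic atlases need not reflect fixed points]
Let $\mu_2$ act on the complex affine line with doubled origin, exchanging the origins and fixing all other points. The fixed locus is $\mathbb G_m$, which is not closed. By Theorem~\ref{thm:fpr} there is no strongly-FPR atlas, although Theorems~\ref{thm:atlas} and~\ref{thm:finite} apply.
\end{example}

\begin{example}[Smoothness fails for general monoids]
Let $M=\{0,a,b\}$ with $2a=a$ and $a+b=2b=b$. Grade $R=k[x,y]$ by
\[R_0=k,\qquad R_a=xy\,k[xy],\qquad R_b=(y-1)R.\]
For $X=\mathbb A^2_k$ and $N=\{0,b\}$, the attractor $X^N$ is the singular curve $xy=0$.
\end{example}

\end{document}
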